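# Tingley's problem for C\*-algebras is stable, with a linear and dimension-free bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $S(X)$ for the unit sphere of a normed space $X$. Fernández-Polo and Peralta [FP1] proved that every surjective isometry $S(B(K))\to S(B(H))$ extends to a complex-linear or conjugate-linear isometry. Real-linear extension was later proved for all von Neumann algebras [FP2], and by Mori and Ozawa [MO] for a unital C\*-algebra and an arbitrary target. A 2026 preprint of OpenAI [O1] proves it for all Banach spaces.

These theorems require distances to be preserved exactly. We remove that requirement for C\*-algebras. For $\varepsilon>0$, call $f:S(X)\to S(Y)$ an **$\varepsilon$-isometry** if
$$\big|\,\|f(x)-f(y)\|-\|x-y\|\,\big|\le\varepsilon\qquad(x,y\in S(X))$$
and every point of $S(Y)$ is within $\varepsilon$ of some point of its range. No continuity, injectivity or surjectivity is assumed.

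For a nonzero C\*-algebra $A$, let $A_{\rm at}=\prod_iB(H_i)$ be the atomic summand of $A^{**}$. It has one factor for each class of irreducible representations, and $A$ embeds isometrically in it by $x\mapsto(x_i)$.

A map $B(H)\to B(K)$ is **standard** if it is $x\mapsto WxV^{-1}$ or $x\mapsto Wx^*V^{-1}$, where $V,W:H\to K$ are both unitary or both antiunitary. A map $A_{\rm at}\to B_{\rm at}$ is standard if it is a product of such maps along a bijection of the factors. Standard maps are surjective real-linear isometries.

There are absolute constants $\varepsilon_0,C>0$ for which the following three results hold whenever $0<\varepsilon\le\varepsilon_0$.

**Theorem A.** *Let $A,B$ be arbitrary nonzero C\*-algebras and $f:S(A)\to S(B)$ an $\varepsilon$-isometry. There is a standard map $T:A_{\rm at}\to B_{\rm at}$ such that*
$$\|f(x)-Tx\|\le C\varepsilon\qquad(x\in S(A)).$$

**Corollary B.** *If $A=B(K)$, or $A$ is an $\ell_\infty$-sum of such algebras, then $f$ is uniformly within $C\varepsilon$ of a real-linear isometry of $A$ onto $B$. For $A=B(K)$ this isometry is complex-linear or conjugate-linear.*

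**Theorem C.** *Suppose that $A$ is a von Neumann algebra.*

1. *There are von Neumann algebras $M,N$ on one Hilbert space with the same unit, a \*-isomorphism $R:A\to M$, and a surjective real-linear isometry $R':B\to N$, such that $\|R'f(x)-Rx\|\le C\varepsilon$ on $S(A)$.*
2. *If $A$ is injective, then $f$ is uniformly within $C\varepsilon$ of a real-linear isometry of $A$ onto $B$.*

A surjective isometry is an $\varepsilon$-isometry for every $\varepsilon$. Letting $\varepsilon\to0$ in Corollary B therefore recovers both extension theorems of [FP1]. Our proofs use none of the exact extension theorems.

Stability is not a formal consequence of [O1]: dimension-free stability is false already for Euclidean spheres. Moreover, the order $\varepsilon$ is optimal, and in Theorem A one cannot require $T(A)=B$. These three points are shown in Section 8.

The related stability results I know concern maps defined on the whole space [Ge], linear almost complete isometries [RR], or maps assumed to be approximately multiplicative [MV, AFT]. To my knowledge, the results above are new even for matrix algebras, where the content is the linear bound independent of the size.

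**Method and credit.** The use of maximal faces follows [AP, FP1], and reading off functionals from distances to faces is in the spirit of [MO]. Section 5 uses averaging in the manner of Kazhdan [Ka], alternating extension with error reduction as in [Ki]. Sections 2–5 give the bound $O(\sqrt\varepsilon)$. Section 6 linearises around that approximation and improves the bound to $O(\varepsilon)$.

**Conventions.** $O(t)$ denotes a quantity of norm at most an absolute constant times $t$, and $\varepsilon_0$ is decreased finitely many times without comment. Inner products are linear in the first variable, and $\eta\xi^*$ is the operator $\zeta\mapsto\langle\zeta,\xi\rangle\eta$. We write $X\subset_tY$ if $\operatorname{dist}(x,Y)\le t$ for all $x\in X$, and $d_H$ for Hausdorff distance.

We use Kadison's transitivity theorem in the following form. Given unitaries on finite-dimensional subspaces of finitely many distinct $H_i$, some $x\in S(A)$ restricts to all of them.

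## 2. Faces

An **atom** of $A$ is a functional $\varphi=\varphi_{\xi,\eta}:x\mapsto\langle x_i\xi,\eta\rangle$, where $\xi,\eta$ are unit vectors in one $H_i$. Put $e_\varphi=\eta\xi^*\in A^{**}$. For real $c_j$, the norm of $\sum c_j\varphi_j$ is the trace norm of $\sum c_je_{\varphi_j}$. Define
$$F_\varphi=\{x\in S(A):\varphi(x)=1\},\qquad G_\varphi=G_{\xi,\eta}=\{x\in S(A^{**}):\varphi(x)=1\}.$$
The elements of $G_\varphi$ are the operators $e_\varphi+(1-\eta\eta^*)y(1-\xi\xi^*)$ with $\|y\|\le1$. For $x\in B(H)$ and unit vectors $\xi,\eta$, let
$$D(x;\xi,\eta)=\inf\{\|x-y\|:y\in B(H),\ \|y\|\le1,\ y\xi=\eta\}.$$
Note that $D(x^*;\eta,\xi)=D(x;\xi,\eta)$.

For unit vectors $\eta,\eta'$ there is a unitary $u$ with $u\eta=\eta'$ and $\|u-1\|=\|\eta-\eta'\|$. Take an element of $SU(2)$ on a plane containing both vectors, or a scalar in dimension one. We call such a $u$ a *rotation*.

**Lemma 1.** *Let $\varphi=\varphi_{\xi,\eta}$ be an atom on $H_i$, and let $\chi$ be another atom.*

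(a) *$F_\varphi$ is weak\* dense in $G_\varphi$, and $\operatorname{dist}(x,F_\varphi)=D(x_i;\xi,\eta)$ for $x\in S(A)$.*

(b) *For every contraction $x\in B(H_i)$,*
$$\|x\xi-\eta\|^2\le D(x;\xi,\eta)^2\le2-2\operatorname{Re}\langle x\xi,\eta\rangle .$$

(c) *$d_H(F_\varphi,F_\chi)=O(\|\varphi-\chi\|)$. Conversely, $F_\varphi\subset_tF_\chi$ implies $\|\varphi-\chi\|=O(t)$.*

*Proof.* (a) This is standard (compare [AP]). Minimal projections of $A^{**}$ are closed. Hence there are nets of positive contractions $a,b\in A$ increasing to $1-\eta\eta^*$ and $1-\xi\xi^*$. Choose $z\in F_\varphi$ by transitivity. For a contraction $y\in A$, the elements
$$(1-a)^{1/2}z(1-b)^{1/2}+a^{1/2}yb^{1/2}$$
lie in $F_\varphi$ and converge weak\* to $e_\varphi+(1-\eta\eta^*)y(1-\xi\xi^*)$. This gives density. By Hahn–Banach, the distance from a point of a Banach space to a convex subset equals its distance to the weak\* closure of that subset in the bidual. The formula follows.

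(b) The first inequality is clear. For the second, dilate $x$ to a unitary $U$, let $u$ be a rotation taking $U\xi$ to $\eta$, and compress $uU$ to $H_i$.

(c) Write $\chi=\varphi_{\xi',\eta'}$. We may assume that $t=\|\varphi-\chi\|<1$ in the first assertion and that $t<1$ in the second. Then the atoms live on the same factor. Multiply $\xi',\eta'$ by a common phase so that $\langle\xi,\xi'\rangle\ge0$.

If $\|e_\varphi-e_\chi\|\le t$, evaluation at $\xi$ gives $\|\eta-\eta'\|\le2t$, and hence $\|\xi-\xi'\|\le3t$. Left and right multiplication by rotations gives $d_H(G_\varphi,G_\chi)\le5t$. Now use (a).

If $F_\varphi\subset_tF_\chi$, then $\operatorname{dist}(e_\varphi,G_\chi)\le t$ by (a) and weak\* compactness. So $\|e_\varphi\xi'-\eta'\|\le t$ and $\|e_\varphi^*\eta'-\xi'\|\le t$. These again give $\|\eta-\eta'\|\le2t$ and $\|\xi-\xi'\|\le3t$. ∎

## 3. Distances to faces determine an operator

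**Proposition 2.** *Let $x,x'\in B(H)$ be contractions with $|D(x;\xi,\eta)-D(x';\xi,\eta)|\le t$ for all unit vectors $\xi,\eta$. Then $\|x-x'\|=O(t)$.*

*Proof.* We may assume that $t>0$ is small. Put $h=x'-x$.

**Step 1: $h=O(t^{1/6})$.** Write $x=v|x|$, where the initial space of the partial isometry $v$ contains the range of $|x|$. Put
$$s=(1-|x|^2/4)^{1/2},\qquad u_\pm=v(|x|/2\pm is).$$
The $u_\pm$ are contractions with sum $x$, and they are isometric on the initial space of $v$. For a unit vector $\xi$ in that space, $D(x;\xi,u_\mp\xi)\le1$. Hence $\|u_\pm\xi+h\xi\|=\|x'\xi-u_\mp\xi\|\le1+t$, so
$$2\operatorname{Re}\langle h\xi,u_\pm\xi\rangle+\|h\xi\|^2\le3t.\tag{1}$$
Adding the two inequalities gives
$$\operatorname{Re}\langle h\xi,x'\xi\rangle\le3t.\tag{2}$$

For at least one of $x,x^*$ we can take $v$ to be an isometry. Thus $\operatorname{Re}(x'^*h)\le3t$ or $\operatorname{Re}(hx'^*)\le3t$. Interchanging $x$ and $x'$, we also have $\operatorname{Re}(x^*h)\ge-3t$ or $\operatorname{Re}(hx^*)\ge-3t$. If both first alternatives hold, or both second ones, then $\|h\|^2\le6t$.

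Otherwise, after taking adjoints if necessary, $\operatorname{Re}(x'^*h)\le3t$ and $\operatorname{Re}(hx^*)\ge-3t$. Equivalently,
$$(2x'-x)^*(2x'-x)\le x^*x+12t,\qquad(2x-x')(2x-x')^*\le x'x'^*+12t.$$
Douglas's factorisation lemma gives $x'=mx+O(\sqrt t)$ and $x=x'n+O(\sqrt t)$, where $2m-1$ and $2n-1$ are contractions. Iterating,
$$h=(m-1)m^Nxn^N+O(N\sqrt t).$$
By von Neumann's inequality, $\|(m-1)m^N\|\le\max_\sigma|\sin\sigma\cos^N\sigma|\le N^{-1/2}$. Take $N=\lceil t^{-1/3}\rceil$.

**Step 2: an exact formula.** We claim that for every contraction $y$,
$$y\xi\ne0,\quad\|y^*\eta\|\le\|y\xi\|^3/64\quad\Longrightarrow\quad D(y;\xi,\eta)=\|y\xi-\eta\|.\tag{3}$$
We use a Parrott-type completion. Write $y=\begin{pmatrix}a&b\\p&d\end{pmatrix}$ from $\mathbb C\xi\oplus\xi^\perp$ to $\mathbb C\eta\oplus\eta^\perp$. Put $\gamma=\|p\|$ and $\sigma=\|y^*\eta\|$. Then $\gamma\ge\|y\xi\|/2$ and $|a|,\|b\|\le\sigma\le\gamma^3/8$. Let
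$$q=pp^*/\gamma^2,\qquad z=\tfrac12(1+q)d+(\bar a-1)pb/\gamma^2.$$
Since $y$ is a contraction, $\|qd\|^2\le1-\gamma^2$. Therefore $\|z\|\le(1-3\gamma^2/4)^{1/2}+2\sigma/\gamma\le1$.

The two columns of $y-\operatorname{diag}(1,z)$ have orthogonal ranges, because $(\bar a-1)b+p^*(d-z)=0$. The first has norm $\|y\xi-\eta\|\ge1-\sigma$. The second has norm at most $\frac12+\sigma+2\sigma/\gamma\le1-\sigma$. This proves (3).

**Step 3: the case $\|x\|\le c_0:=1/144$.** Fix $\varphi=\varphi_{\xi,\eta}$ and $e=\eta\xi^*$. By Hahn–Banach there is a norm-one functional $\rho$ with $\operatorname{Re}\rho(y-x)\ge D(x;\xi,\eta)$ for all contractions $y$ with $y\xi=\eta$. Then $D(x';\xi,\eta)\ge D(x;\xi,\eta)-\operatorname{Re}\rho(h)$, so $-\operatorname{Re}\rho(h)\le t$.

Also $\operatorname{Re}\rho(e)\ge1-2c_0$. Write $\rho=\langle\pi(\cdot)\alpha,\beta\rangle$ for a representation $\pi$ and unit vectors $\alpha,\beta$. Each of $\|\alpha-\pi(e^*e)\alpha\|$, $\|\beta-\pi(ee^*)\beta\|$ and $|1-\rho(e)|$ is at most $2\sqrt{c_0}$. Since $ee^*ye^*e=\varphi(y)e$, we get $\|\rho-\varphi\|\le6\sqrt{c_0}=\frac12$.

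Thus $-\operatorname{Re}\varphi(h)\le t+\|h\|/2$ for all $\xi,\eta$, and $\|h\|\le2t$.

**Step 4: the case $\|x\|>c_0$.** Put $c=(c_0/4)^3/128$. Let $P,Q$ be the spectral projections of $|x|,|x^*|$ for $[c,1]$. By Step 1 we may assume $\|h\|\le c/2$.

Let $\eta\in(1-Q)H$ and $\xi$ be unit vectors with $\|x\xi\|\ge c_0/2$. Formula (3) applies to both $x$ and $x'$, and to every unimodular multiple of $\eta$. Since $\|y\xi+\eta\|^2-\|y\xi-\eta\|^2=4\operatorname{Re}\langle y\xi,\eta\rangle$, we obtain $\langle h\xi,\eta\rangle=O(t)$. The admissible $\xi$ include a spherical cap of radius $c_0/2$, so $(1-Q)h=O(t)$. Taking adjoints, $h(1-P)=O(t)$.

Replace $x'$ by the contraction $Qx'P+(1-Q)x(1-P)$, and $t$ by a constant multiple of $t$. Now $h=QhP$. Both $x$ and $x'$ map $PH$ bijectively onto $QH$, and $(1-P)H$ into $(1-Q)H$.

Hence (1), (2), and (2) with $x,x'$ interchanged all hold for unit $\xi\in PH$. The two versions of (2) give $\|h\xi\|^2\le6t$ and $\operatorname{Re}\langle h\xi,x\xi\rangle=O(t)$. Then (1) gives $\operatorname{Re}\langle h\xi,ivs\xi\rangle=O(t)$. For the operator $k=v^*h$ on $PH$, this says
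$$|x|k+k^*|x|=O(t),\qquad sk-k^*s=O(t).$$
Eliminating $k^*$ gives $rk+kr=O(t)$, where $r=|x|s^{-1}\ge c$ on $PH$. Finally,
$$k=\int_0^\infty e^{-\tau r}(rk+kr)e^{-\tau r}\,d\tau=O(t),$$
and $h=vk$. ∎

## 4. Matching the atoms

Fix $f$ as in Theorem A and put $\theta=\sqrt\varepsilon$. Choose $g:S(B)\to S(A)$ with $\|f(g(b))-b\|\le\varepsilon$. Then $\|g(f(x))-x\|\le2\varepsilon$ and $g$ is a $3\varepsilon$-isometry. Everything proved for $f$ therefore applies to $g$.

**Lemma 3.** *For each atom $\varphi$ of $A$ there is an atom $\varphi'$ of $B$ such that*
$$\pm\operatorname{Re}\varphi'(f(\pm x))\ge1-O(\varepsilon)\qquad(x\in F_\varphi).\tag{4}$$

*Proof.* Let $X\subset F_\varphi$ be finite. We have $\|2e_\varphi-x\|=1$ for $x\in X$. By Lemma 1(a) and Hahn–Banach in $\ell_\infty(X,A)$, some $z=z_X\in F_\varphi$ satisfies $\|2z-x\|\le1+\varepsilon$ for all $x\in X$. Hence $\|y-x\|\ge2\|y-z\|-2-\varepsilon$ for $y\in S(A)$. Taking $y=g(b)$ gives
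$$\|b-f(x)\|\ge2\|b-f(z)\|-2-7\varepsilon\qquad(b\in S(B),\ x\in X).$$

Let $\rho$ be an atom of $B$, and put $t=1-\operatorname{Re}\rho(f(z))$. For $b\in F_{-\rho}$ we have $\|b-f(z)\|\ge2-t$. Thus $d:=\operatorname{dist}(f(x),F_{-\rho})\ge2-2t-7\varepsilon$. Lemma 1 gives $2+2\operatorname{Re}\rho(f(x))\ge d^2\ge4d-4$, so
$$1-\operatorname{Re}\rho(f(x))\le4\big(1-\operatorname{Re}\rho(f(z))\big)+14\varepsilon .$$
Both sides are affine and weak\* continuous in $\rho$. The atoms are norming, so the inequality holds on the whole unit ball of $B^*$. The same argument applies to $-x,-z,-\rho$. With $w_X=\frac12(f(z_X)-f(-z_X))$, we get
$$1\mp\operatorname{Re}\rho(f(\pm x))\le8\big(1-\operatorname{Re}\rho(w_X)\big)+14\varepsilon\qquad(x\in X,\ \|\rho\|\le1).\tag{5}$$

Let $w\in B^{**}$ be a weak\* cluster point of $(w_X)$. Then (5) holds with $w$ in place of $w_X$, for all $x\in F_\varphi$.

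We have $\|w_X\|\ge1-\varepsilon/2$. By (5), a weak\* cluster point $\rho_0$ of functionals norming the $w_X$ satisfies $\pm\operatorname{Re}\rho_0(f(\pm x))\ge1-18\varepsilon$ for all $x\in F_\varphi$. In particular $\operatorname{Re}\rho_0(w_X)\ge1-18\varepsilon$ for every $X$. Therefore $\|w\|\ge1-18\varepsilon$.

Let $w=v|w|$ be the polar decomposition, and let $p\ne0$ be the spectral projection of $|w|$ for $[0.99,1]$. Suppose $p$ is not minimal. Take normal states $\omega_1,\omega_2$ with orthogonal supports under $p$, and put $\rho_j=\omega_j(v^*\,\cdot)$. Then $\rho_j(w)\ge0.99$ and $\|\rho_1-\rho_2\|=2$.

Choose $b\in S(B)$ with $\operatorname{Re}\rho_1(b)<-0.9$ and $\operatorname{Re}\rho_2(b)>0.9$. By (5) for $w$, the point $b$ is at distance at least $1.8$ from both $f(F_\varphi)$ and $f(-F_\varphi)$. But by Lemma 1, $g(b)$ is at distance at most $\sqrt2$ from one of $\pm F_\varphi$. This is a contradiction.

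So $p$ is minimal. The atom $\varphi'$ with $e_{\varphi'}=vp$ satisfies $\varphi'(w)=\|w\|$, and (5) gives (4). ∎

**Lemma 4.** *Let $t\ge\varepsilon$. If $f(F_\varphi)\subset_tF_\psi$ and $g(F_\psi)\subset_tF_\chi$, then $\|\varphi-\chi\|=O(t)$ and*
$$\operatorname{dist}(f(x),F_\psi)=\operatorname{dist}(x,F_\varphi)+O(t)\qquad(x\in S(A)).$$

*Proof.* We have $F_\varphi\subset_{O(t)}F_\chi$. By Lemma 1(c), both $\|\varphi-\chi\|$ and $d_H(F_\varphi,F_\chi)$ are $O(t)$. Hence $g(F_\psi)\subset_{O(t)}F_\varphi$, and so $d_H(f(F_\varphi),F_\psi)=O(t)$. ∎

Fix a choice $\Phi:\varphi\mapsto\varphi'$ in Lemma 3, and a corresponding choice $\Psi$ for $g$. By (4) and Lemma 1, $f(\pm F_\varphi)\subset_{O(\theta)}\pm F_{\varphi'}$. By Lemma 4, $\Psi\Phi$ and $\Phi\Psi$ are within $O(\theta)$ of the identity, and
$$\operatorname{dist}(f(x),\pm F_{\varphi'})=\operatorname{dist}(x,\pm F_\varphi)+O(\theta).\tag{6}$$

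Suppose $\varphi=\varphi_{\xi,\eta}$ and $\|x_i\xi\|=1$. Then equality holds in Lemma 1(b) for $x_i$ and both vectors $\pm\eta$. Squaring (6) and applying Lemma 1(b) to $f(x)$, with both signs, gives
$$\operatorname{Re}\varphi'(f(x))=\operatorname{Re}\varphi(x)+O(\theta).$$
By transitivity, a finite real combination $\sum c_j\varphi_j$ attains its norm at some $x\in S(A)$ that is isometric on all the vectors involved. This gives one half of the following estimate, and the same argument for $g$ gives the other:
$$\Big\|\sum c_j\varphi_j'\Big\|=\Big\|\sum c_j\varphi_j\Big\|+O(\theta)\sum|c_j|\qquad(c_j\in\mathbb R).\tag{7}$$

## 5. A first linear approximation

**Proposition 5.** *There is a standard map $T:A_{\rm at}\to B_{\rm at}$ with $Te_\varphi=e_{\varphi'}+O(\theta)$ for all atoms $\varphi$.*

*Proof.* In this proof $\approx$ means equality up to $O(\theta)$.

The atoms on one factor form a path-connected set, and atoms on different factors are at distance 2. Since $\Phi,\Psi$ distort distances by $O(\theta)$, they induce mutually inverse bijections of the factors. Fix corresponding factors $B(H),B(K)$. We regard $\Phi$ as a map between their rank-one partial isometries, with the trace norm.

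Call $\{\eta\xi^*:\eta\in S(H)\}$ a *column* and $\{\eta\xi^*:\xi\in S(H)\}$ a *row*. These are the two types of *lines*. In dimension at least two, each line contains eight points at mutual distances at least $\sqrt2$. Among any eight points on a circle $\{\lambda e:|\lambda|=1\}$, two are at distance less than 1. Hence $\dim H=1$ if and only if $\dim K=1$.

In dimension one, (7) gives $\Phi(i)\approx\pm i\Phi(1)$ and $\Phi(\lambda)\approx(\operatorname{Re}\lambda)\Phi(1)+(\operatorname{Im}\lambda)\Phi(i)$, as required. Assume now that both dimensions are at least two.

**Step 1: lines go to lines.** Consider the pseudometrics
$$d_1(e,k)=\|ee^*-kk^*\|,\qquad d_2(e,k)=\|e^*e-k^*k\|.$$
Taking second exterior powers shows that the product of the two largest singular values of $e+k$ is $d_1(e,k)d_2(e,k)$. The sum of two points of a line $L$ has rank at most one. By (7), the sum of their images is within $O(\theta)$ of an operator of rank at most one. So $d_1d_2=O(\theta)$ on $\Phi(L)$.

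By the eight-point observation, $\Phi(L)$ has diameter greater than an absolute constant $c_1>0$ for one of the pseudometrics, say $d_1$. Choose $e,k\in\Phi(L)$ with $d_1(e,k)>c_1$. Then $d_2(e,k)=O(\theta)$. Every point of $\Phi(L)$ has $d_1$-distance at least $c_1/2$ from $e$ or $k$, so the $d_2$-diameter of $\Phi(L)$ is $O(\theta)$. Thus $\Phi(L)\subset_{O(\theta)}L'$ for a line $L'$.

Likewise $\Psi(L')\subset_{O(\theta)}L''$ for a line $L''$, so $L\subset_{O(\theta)}L''$. A line contains a point at distance at least 1 from any given line of the other type. Hence $L,L''$ have the same type, and then $d_H(L,L'')=O(\theta)$. It follows that $d_H(\Phi(L),L')=O(\theta)$.

Each of the two families of lines is path-connected for $d_H$. So the type of $L'$ depends only on the type of $L$, and $\Psi$ inverts this assignment of types. Composing $\Phi$ with the adjoint if necessary, we may assume that types are preserved.

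**Step 2: factorisation.** Fix $\xi_0\in S(H)$ and write $\Phi(\xi_0\xi_0^*)=\beta_0\alpha_0^*$. By Step 1 there are maps $\alpha,\beta:S(H)\to S(K)$ with $O(\theta)$-dense ranges such that $\alpha(\xi_0)=\alpha_0$, $\beta(\xi_0)=\beta_0$, and
$$\Phi(\eta\xi_0^*)\approx\beta(\eta)\alpha_0^*,\qquad\Phi(\xi_0\xi^*)\approx\beta_0\alpha(\xi)^*,\qquad\Phi(\eta\xi^*)\approx\lambda(\eta,\xi)\beta(\eta)\alpha(\xi)^*,$$
where $|\lambda(\eta,\xi)|=1$. The maps $\alpha,\beta$ satisfy the analogue of (7), so they preserve real inner products up to $O(\theta)$.

The points $\eta\xi_0^*$ and $i\eta\xi_0^*$ lie in one row. Hence $\beta(i\eta)$ is within $O(\theta)$ of a multiple of $\beta(\eta)$, and so $\beta(i\eta)\approx\pm i\beta(\eta)$. The sign is constant by connectedness. The same holds for $\alpha$, with the same sign, as one sees by computing $\Phi(i\xi_0\xi_0^*)$ in both ways.

Composing $\Phi$ with $e\mapsto JeJ$ for a conjugation $J$ if necessary, we may assume the sign is $+$. Then $\alpha,\beta$ preserve complex inner products up to $O(\theta)$. Also, a complex relation $\sum c_j\eta_j=0$ implies $\sum c_j\beta(\eta_j)=O(\theta)\sum|c_j|$.

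Fix $\xi$. For orthonormal $\eta_1,\eta_2$, applying (7) to $\eta_1\xi^*$, $\eta_2\xi^*$ and their normalised sum gives $\lambda(\eta_1,\xi)\approx\lambda(\eta_2,\xi)$. Since $\lambda(\xi_0,\xi)\approx1$, we get $\lambda(\cdot,\xi)\approx1$ on $S(\xi_0^\perp)$, and then on $S(\mathbb C\xi_0)$. Every unit vector is a real combination of one vector from each of these sets, with coefficients in $[0,1]$. Using (7) again,
$$\Phi(\eta\xi^*)\approx\beta(\eta)\alpha(\xi)^*.\tag{8}$$

**Step 3: an approximate group action.** For every unitary $u\in B(H)$ there is a contraction $\hat u\in B(K)$ with $\operatorname{Re}\varphi'(\hat u)\approx\operatorname{Re}\varphi(u)$ for all atoms $\varphi$ on $H$. For finitely many atoms this follows from (7) by separation in $\mathbb R^n$, and weak\* compactness gives the general case.

By (8), $\operatorname{Re}\langle\hat u\alpha(\xi),\beta(\eta)\rangle\approx\operatorname{Re}\langle u\xi,\eta\rangle$. Since the ranges of $\alpha,\beta$ are $O(\theta)$-dense,
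$$\hat u\alpha(\xi)\approx\beta(u\xi),\qquad\hat u^*\beta(\eta)\approx\alpha(u^*\eta).$$
The contractions $\pi(u)=\hat u\,\hat1^*$ therefore satisfy $\pi(u)\beta(\eta)\approx\beta(u\eta)$. Testing on the range of $\beta$ gives
$$\pi(u)\pi(v)\approx\pi(uv),\qquad\|\pi(u)-\pi(v)\|\le\|u-v\|+O(\theta),\qquad\pi(1-2\xi_0\xi_0^*)\approx1-2\beta_0\beta_0^*.\tag{9}$$

**Step 4: $\beta$ is almost linear.** For a finite-dimensional subspace $E\ni\xi_0$, put
$$\delta(E)=\inf_{\Lambda}\sup_{\eta\in S(E)}\|\Lambda\eta-\beta(\eta)\|,$$
where $\Lambda:E\to K$ is complex-linear. By Step 2, $\delta(\mathbb C\xi_0)=O(\theta)$, and adding one dimension increases $\delta$ by at most $O(\theta)$. We claim that
$$\delta(E)<\tfrac14\quad\Longrightarrow\quad\delta(E)=O(\theta).\tag{10}$$
For small $\theta$, induction on the dimension then gives $\delta(E)=O(\theta)$ for all $E$, with the constant from (10).

Choose $\Lambda$ with error less than $1/4$. Let $U(E)$ act trivially on $E^\perp$. By (9), a change of size $O(\theta)$ makes $\pi|_{U(E)}$ a finite-valued Borel map. Using Haar measure, put
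$$\Lambda_1=\int_{U(E)}\pi(u)\Lambda u^{-1}\,du .$$
Then $\|\Lambda_1\xi_0-\beta_0\|\le\frac14+O(\theta)$, and $\pi(v)\Lambda_1\approx\Lambda_1v$ for $v\in U(E)$. Taking $v=1-2\xi_0\xi_0^*$ and using (9), we obtain $\Lambda_1\xi_0\approx\mu\beta_0$, where $\mu=\langle\Lambda_1\xi_0,\beta_0\rangle$ and $|\mu|\ge\frac12$. Hence
$$\Lambda_1v\xi_0\approx\mu\pi(v)\beta_0\approx\mu\beta(v\xi_0)\qquad(v\in U(E)).$$
The map $\Lambda_1/\mu$ proves (10).

A weak-operator cluster point over all $E$ gives a linear $\Lambda:H\to K$ with $\Lambda\approx\beta$ on $S(H)$. It is isometric up to $O(\theta)$, and it is onto because the range of $\beta$ is $O(\theta)$-dense. Its polar part is thus a unitary $W\approx\beta$. Since $\alpha\approx\hat1^*W$, there is likewise a unitary $V\approx\alpha$. By (8), $\Phi(e)\approx WeV^*$. Undoing the two normalisations gives a standard map. ∎

For a standard map $T$, let $T\varphi$ be the atom with $e_{T\varphi}=Te_\varphi$. Then $\operatorname{Re}(T\varphi)(Tx)=\operatorname{Re}\varphi(x)$. For the map in Proposition 5, Lemma 1(c) allows us to replace $\varphi'$ by $T\varphi$ in (6). Lemma 1(a) and Proposition 2, applied in each factor to $x$ and $T^{-1}f(x)$, now give
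$$f(x)=Tx+O(\theta)\qquad(x\in S(A)).\tag{11}$$

## 6. From $\sqrt\varepsilon$ to $\varepsilon$

In this section $\approx$ means equality up to $O(\varepsilon)$. Fix a factor $B(H)=B(H_i)\subset A^{**}$, and put
$$h(x)=(T^{-1}f(x))_i-x_i\qquad(x\in S(A)).$$
For all atoms $\varphi$ on $H$, this map has the following properties.

* **(P0)** $h(x)=O(\theta)$ and $\|h(x)-h(y)\|\le2\|x-y\|+\varepsilon$.
* **(P1)** If $\varphi(x-y)=\|x-y\|$, then $\operatorname{Re}\varphi(h(x)-h(y))\le\varepsilon$.
* **(P2)** If $\varphi(x)=1$, then $\operatorname{Re}\varphi(h(x))\approx0$.

The first two follow from (11) and the definition of an $\varepsilon$-isometry. For (P2), note that $\operatorname{Re}\varphi(h(x))\le0$. On the other hand, the atom $\chi=T^{-1}\varphi'$ satisfies $\operatorname{Re}\chi(h(x))\ge-O(\varepsilon)$ by (4), and $(\chi-\varphi)(h(x))=O(\theta^2)=O(\varepsilon)$.

We extend $h$ to $S(A^{**})$. The principle of local reflexivity, followed by normalisation, gives maps $r_\lambda:S(A^{**})\to S(A)$ fixing $S(A)$ such that, along an ultrafilter,
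$$r_\lambda x\to x\ \text{ weak}^*,\qquad\|r_\lambda x-r_\lambda y\|\to\|x-y\|.$$
Let $h(x)$ be the weak-operator limit of $h(r_\lambda x)$. Property (P0) persists. So does (P1), because on $S(A)$ we have
$$\operatorname{Re}\varphi(h(x)-h(y))\le\|x-y\|-\operatorname{Re}\varphi(x-y)+\varepsilon.$$
Finally, if $\varphi(x)=1$, then $\operatorname{dist}(r_\lambda x,F_\varphi)\to0$ by Lemma 1. Together with (P0), this preserves (P2).

**Proposition 6.** *There are self-adjoint $a,b\in B(H)$ of norm $O(\theta)$ such that $h_0(x)=h(x)-i(ax_i+x_ib)$ satisfies*
$$h_0(x)\xi\approx0,\qquad h_0(x)^*\eta\approx0\qquad(\xi,\eta\in S(H),\ x\in G_{\xi,\eta}).$$

*Proof.* **Step 1: transport around a circle.** Let $x\in G_{\xi,\eta}$. Let $\zeta$ be either $i\eta$ or a unit vector orthogonal to $\eta$, and let $q$ be the projection onto $\operatorname{span}\{\eta,\zeta\}$. Put $j=iq$ in the first case and $j=\zeta\eta^*-\eta\zeta^*$ in the second. Then $j^*=-j$, $j^2=-q$ and $j\eta=\zeta$. We claim that for real $t$ and $y\in S(A^{**})$,
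$$qy=e^{tj}qx\quad\Longrightarrow\quad\operatorname{Re}\langle h(y)\xi,e^{tj}\zeta\rangle\approx\operatorname{Re}\langle h(x)\xi,\zeta\rangle.\tag{12}$$

We may take $t\in[2\pi,4\pi]$, so that $\sigma=t/6\in[\pi/3,2\pi/3]$. Set $z_0=x$, $z_6=y$, and $z_k=e^{k\sigma j}qx$ for $1\le k\le5$. Put $\eta_k=e^{k\sigma j}\eta$ and $\zeta_k=j\eta_k$. Then $z_k\in G_{\xi,\eta_k}$.

We have $z_1-z_0=\big((e^{\sigma j}-1)q-(1-q)\big)x$, and there is a similar formula for $z_6-z_5$. Since $|e^{i\sigma}-1|\ge1$, every difference $z_{k+1}-z_k$ has norm $|e^{i\sigma}-1|$. This norm is attained at $\xi$, where the value is
$$\eta_{k+1}-\eta_k=(\cos\sigma-1)\eta_k+\sin\sigma\,\zeta_k=(1-\cos\sigma)\eta_{k+1}+\sin\sigma\,\zeta_{k+1}.$$
As $\sin\sigma\ge\sqrt3/2$, properties (P1) and (P2) give
$$\operatorname{Re}\langle h(z_{k+1})\xi,\zeta_{k+1}\rangle\le\operatorname{Re}\langle h(z_k)\xi,\zeta_k\rangle+O(\varepsilon).$$
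Summing gives one inequality in (12). Interchanging $x$ and $y$ gives the other.

Define $\kappa(\xi,\eta)=\operatorname{Im}\langle h(\eta\xi^*)\xi,\eta\rangle$. The case $\zeta=i\eta$ of (12), together with (P2), yields
$$\langle h(x)\xi,\eta\rangle\approx i\kappa(\xi,\eta)\quad(x\in G_{\xi,\eta}),\qquad\kappa(\xi,\lambda\eta)\approx\kappa(\xi,\eta)\quad(|\lambda|=1).\tag{13}$$

**Step 2: separation of variables.** Fix $\xi_0\in S(H)$. We claim that
$$\kappa(\xi,\eta)\approx\kappa(\xi,\xi_0)+\kappa(\xi_0,\eta)-\kappa(\xi_0,\xi_0).\tag{14}$$
In dimension one this follows from (13). Otherwise choose planes $E\ni\xi,\xi_0$ and $E'\ni\eta,\xi_0$, and identify each with $\mathbb C^2$. Regard $u\in SU(2)$ as a partial isometry from $E$ onto $E'$, and let $m(u)\in M_2$ be the corresponding corner of $h(u)$.

By (13), $\langle u^*m(u)\omega,\omega\rangle\approx i\kappa(\omega,u\omega)$ for unit $\omega\in E$. So $u^*m(u)$ is skew-adjoint up to $O(\varepsilon)$, and $m(-u)\approx-m(u)$. Computing traces in an eigenbasis of $u^*v$ and using (13), we also get $\operatorname{tr}u^*m(u)\approx\operatorname{tr}v^*m(v)$.

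Let $\mathbb H=\mathbb R\cdot SU(2)$ be the quaternions. Give $M_2$ the real inner product $(y,z)=\frac12\operatorname{Re}\operatorname{tr}z^*y$, for which $\mathbb H\perp i\mathbb H$. The preceding paragraph shows that for a real constant $c$,
$$m(u)\approx X(u)+icu,\qquad X(u)\in\mathbb H,\qquad(X(u),u)=0,\qquad X(-u)\approx-X(u).$$

For $u,v\in SU(2)$, the difference $u-v$ is a multiple of a unitary. Applying (P1) along an orthonormal basis of $E$ gives $(X(u)-X(v),u-v)\le O(\varepsilon)$. Using this for both $v$ and $-v$, we obtain
$$(X(u),v)+(X(v),u)\approx0.$$
Let $v$ run through an orthonormal basis of $\mathbb H$. It follows that $X$ is within $O(\varepsilon)$ of a real-linear map, which we may take skew-symmetric because $(X(u),u)=0$.

Every skew-symmetric map of $\mathbb H$ is $u\mapsto a_1u+ub_1$ with $a_1,b_1\in\mathfrak{su}(2)$. Since $SU(2)$ is transitive on unit vectors,
$$i\kappa(\omega,\omega')\approx\langle a_1\omega',\omega'\rangle+\langle b_1\omega,\omega\rangle+ic\qquad(\omega\in S(E),\ \omega'\in S(E')).$$
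This proves (14).

**Step 3: averaging.** Write (14) as $\kappa(\xi,\eta)\approx\kappa_1(\xi)+\kappa_2(\eta)$, where $\kappa_1=\kappa(\cdot,\xi_0)$ and $\kappa_2=\kappa(\xi_0,\cdot)-\kappa(\xi_0,\xi_0)$. Both functions are $O(\theta)$. Let $E\subset H$ be finite-dimensional, and extend $u\in U(E)$ by zero. Then
$$\operatorname{Im}\langle u^*h(u)\xi,\xi\rangle\approx\kappa_1(\xi)+\kappa_2(u\xi)\qquad(\xi\in S(E)).$$
By (P0), we may replace $h|_{U(E)}$ and $\kappa_2|_{S(E)}$ by finite-valued Borel maps at a cost of $O(\varepsilon)$.

Integrate over $U(E)$. The integral of the last term does not depend on $\xi$. So on $S(E)$, the function $\kappa_1$ is within $O(\varepsilon)$ of the quadratic form of a self-adjoint operator, necessarily of norm $O(\theta)$.

A weak-operator cluster point over all $E$ gives a self-adjoint $b=O(\theta)$ with $\kappa_1(\xi)\approx\langle b\xi,\xi\rangle$ on $S(H)$. Put $a=\operatorname{Im}h(1)-b$. By (13) with $x=1$, we have $\kappa_2(\eta)\approx\langle a\eta,\eta\rangle$.

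If $\varphi=\varphi_{\xi,\eta}$ and $\varphi(y)=\|y\|$, then $\varphi(ay_i+y_ib)=\|y\|(\langle a\eta,\eta\rangle+\langle b\xi,\xi\rangle)$ is real. Hence $h_0$ still satisfies (P1) and (P2), and therefore (12). In addition,
$$\langle h_0(x)\xi,\eta\rangle\approx0\qquad(x\in G_{\xi,\eta}).\tag{15}$$

**Step 4: the remaining entries.** Let $x\in G_{\xi,\eta}$, and let $\zeta\perp\eta$ be a unit vector. To prove $h_0(x)\xi\approx0$, it remains to show $\operatorname{Re}\langle h_0(x)\xi,\zeta\rangle\approx0$.

Write $x_i^*\zeta=t\xi_2$, where $0\le t\le1$ and $\xi_2\perp\xi$ is a unit vector. By (12) we may replace $x$ by $\eta\xi^*+t\zeta\xi_2^*$. In the bases $(\xi,\xi_2)$ and $(\eta,\zeta)$, this is $\operatorname{diag}(1,t)$. Let $(m_{kl})=m$ be the corresponding $2\times2$ corner of $h_0(x)$.

By (15), $m_{11}\approx0$. By (15) and polarisation, the same corner of $h_0(u)$ is $O(\varepsilon)$ for every $2\times2$ unitary $u$. Applying (P1) to $\operatorname{diag}(1,1)$ and $x$ therefore gives $\operatorname{Re}m_{22}\ge-O(\varepsilon)$.

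Choose $|\mu|=1$ with $\mu+\bar\mu=t$, and let $w=\operatorname{diag}(e^{i\pi/3},\nu)$, where $\nu\in\{\mu,\bar\mu\}$. Both $w$ and $x-w$ are unitary. So (P1), applied to $x$ and $x-w$, gives the matrix inequality
$$\operatorname{Re}(w^*m)\le O(\varepsilon).$$
The $(1,1)$ entries of these two Hermitian matrices are $O(\varepsilon)$. Their $(2,2)$ entries are at most $O(\varepsilon)$ and have sum $t\operatorname{Re}m_{22}\ge-O(\varepsilon)$, so they are $O(\varepsilon)$ too. The matrix inequality then bounds the off-diagonal entries:
$$e^{-i\pi/3}m_{12}+\nu\,\overline{m_{21}}\approx0\qquad(\nu=\mu,\bar\mu).$$
Since $|\mu-\bar\mu|\ge\sqrt3$, we get $m_{21}\approx0$, as required.

The map $x\mapsto h_0(x^*)^*$ also satisfies (P1), (P2) and (15). Applying this step to it gives $h_0(x)^*\eta\approx0$. ∎

**Proof of Theorem A.** On each factor take $a,b$ from Proposition 6, and put $\widetilde Ty=T(e^{ia}ye^{ib})$. This defines a standard map. Since $a$, $b$ and $h$ are $O(\theta)$ and $\theta^2=\varepsilon$,
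$$y:=(\widetilde T^{-1}f(x))_i=e^{-ia}(x_i+h(x))e^{-ib}\approx x_i+h_0(x).$$
If $x\in F_\varphi$ with $\varphi=\varphi_{\xi,\eta}$, then $y\xi\approx\eta$ and $y^*\eta\approx\xi$. Hence $y\approx\eta\xi^*+(1-\eta\eta^*)y(1-\xi\xi^*)$, and Lemma 1(a) gives
$$f(F_\varphi)\subset_{O(\varepsilon)}F_{\widetilde T\varphi}.$$
The same argument shows that $g$ maps each $F_\psi$ into an $O(\varepsilon)$-neighbourhood of some $F_\chi$. By Lemma 4,
$$\operatorname{dist}(f(x),F_{\widetilde T\varphi})\approx\operatorname{dist}(x,F_\varphi)$$
for all $x\in S(A)$ and all atoms $\varphi$. Lemma 1(a) and Proposition 2 now give $\widetilde T^{-1}f(x)\approx x$ in every factor. ∎

## 7. Von Neumann algebras

**Proof of Corollary B.** The coordinate representations of $A=\prod_jB(K_j)$ are among its irreducible representations. Let $N$ be the product of the factors of $B_{\rm at}$ that correspond to them under $T$. We obtain a standard map $T_0$ of $A$ onto $N$ and a \*-homomorphism $\rho:B\to N$ with $\|\rho f(x)-T_0x\|\le C\varepsilon$.

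Thus $\rho$ is bounded below on $S(B)$, and so is isometric. It is onto by Riesz's lemma. The map $\rho^{-1}T_0$ is the required isometry. ∎

**Proof of Theorem C.** Take $T$ from Theorem A. We first make $T$ a \*-isomorphism.

The element $f(1)$ is within $O(\varepsilon)$ of the unitary $T1$. Hence $B$ contains the unit of $B_{\rm at}$, and the polar part $u\in B$ of $f(1)$ is a unitary within $O(\varepsilon)$ of $T1$. Replace $f$ by $u^*f$ and $T$ by $(T1)^*T$. Now $T$ is unital and \*-preserving, and on each factor it is multiplicative or antimultiplicative.

A central projection of $B_{\rm at}$ within $O(\varepsilon)$ of $B$ belongs to $B$. Indeed, functional calculus gives a projection of $B$ at distance less than 1 from it, and commuting projections at distance less than 1 are equal.

By the type decomposition, the complement of the largest abelian central projection of $A$ is a sum $p_1+p_2+p_3$ of projections, where $p_k=v_k^*v_k\perp v_kv_k^*$ for partial isometries $v_k\in A$. The element
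$$z=\sum_kT(v_k)T(v_k)^*T(p_k)$$
equals 0 on the factors where $T$ is multiplicative and 1 on the others. It is within $O(\varepsilon)$ of $B$, so $z\in B$. Composing $f$ and $T$ with the isometry $b\mapsto zb^*+(1-z)b$ makes $T$ multiplicative.

Next, $T(i1)=i(2z_1-1)$ for a central projection $z_1$, which belongs to $B$ for the same reason. Reverse the complex structure on $(1-z_1)B_{\rm at}$. This does not change $B$ as a real Banach space, and it makes $T$ a \*-isomorphism.

We may thus regard $A,B$ as subalgebras of one C\*-algebra $\mathcal D$, with $f(x)=x+O(\varepsilon)$. By weak\* compactness, the unit balls of $A^{**},B^{**}\subset\mathcal D^{**}$ are at Hausdorff distance $O(\varepsilon)$.

Let $e\in A^{**}$ be the central projection for which $x\mapsto xe$ is an isomorphism of $A$ onto $A^{**}e$. Choose a projection $p\in B^{**}$ with $p=e+O(\varepsilon)$. Then $\|pb(1-p)\|\le O(\varepsilon)\|b\|$ for all $b\in B^{**}$. This forces $pB^{**}(1-p)=0$, so $p$ is central.

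We have $f(x)p=xe+O(\varepsilon)$. As in the proof of Corollary B, $b\mapsto bp$ is therefore an isomorphism of $B$ onto $B^{**}p$. Choose a unitary $w=1+O(\varepsilon)$ in $\mathcal D^{**}$ with $wpw^*=e$. The von Neumann subalgebras $M=Ae$ and $N=wBpw^*$ of $e\mathcal D^{**}e$ prove part 1.

For part 2 we use Christensen's theorem [Ch, Corollaries 4.2(c) and 4.4]. It provides absolute constants $\gamma_0,C_0$ with the following property. If $M,N$ are von Neumann algebras with the same unit, $M$ is injective, and their unit balls are at Hausdorff distance less than $\gamma\le\gamma_0$, then $N=vMv^*$ for a unitary $v$ with $\|v-1\|\le C_0\gamma$.

By part 1 this applies with $\gamma=O(\varepsilon)$. The map $x\mapsto R'^{-1}(vR(x)v^*)$ is the required isometry. ∎

**Remark.** The preprint [O2] asserts the conclusion of Christensen's theorem without injectivity, with $\|v-1\|\to0$ uniformly as $\gamma\to0$. Granting that result, part 1 extends part 2 to all von Neumann algebras, with $C\varepsilon$ replaced by a universal function tending to 0 with $\varepsilon$. Nothing else here depends on [O2], and I do not claim a linear rate in that extension.

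## 8. Sharpness

**The order $\varepsilon$ is optimal in every C\*-algebra.** Fix $x_0\in S(A)$ and a unimodular $\lambda$ with $|\lambda-1|=\varepsilon$. Let $f(x_0)=\lambda x_0$, and let $f$ fix all other points. This is an $\varepsilon$-isometry with $\|f(x_0)+f(-x_0)\|=\varepsilon$. Every real-linear map is therefore at uniform distance at least $\varepsilon/2$ from $f$.

**There is no analogue for general Banach spaces.** We use the well-known logarithmic spiral, as in [Ma]. On the Euclidean sphere of $\mathbb C^n$ put
$$f(z)_k=z_ke^{i\tau\log|z_k|},\qquad\tau=2\pi/\log n,$$
with $f(z)_k=0$ if $z_k=0$. Both $f$ and $f^{-1}$ are $(1+\tau)$-Lipschitz, so $f$ is a $2\tau$-isometry. It fixes the basis vectors $e_k$, and it sends every $z=n^{-1/2}(\pm1,\dots,\pm1)$ to $-z$.

Let $T$ be real-linear and uniformly within $d$ of $f$. The average of $\operatorname{Re}\langle Tz,z\rangle$ over these $z$ equals the average of $\operatorname{Re}\langle Te_k,e_k\rangle$. Hence $1-d\le-1+d$. So $d\ge1$, although $\tau\to0$ as $n\to\infty$.

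**One cannot require $T(A)=B$ in Theorem A.** Johnson [Jo] constructed copies $A,B$ of $C([0,1],K(\ell_2))$ on one Hilbert space, with arbitrarily close unit balls, such that no isomorphism $A\to B$ is within $1/70$ of the inclusion $\iota$ of $A$ (see also [CSSWW, Introduction]). Choosing nearby points gives $\varepsilon$-isometries $S(A)\to S(B)$ within $\varepsilon$ of $\iota$, for arbitrarily small $\varepsilon$.

Suppose a surjective real-linear isometry $T:A\to B$ satisfied $\|T-\iota\|\le c$ with $c$ small. By [Da], $T^{**}$ is a direct sum of a complex-linear and a conjugate-linear isometry. Closeness to $\iota$ excludes the second summand. By [PS], $T=uJ$, where $u=T^{**}1$ is a unitary multiplier and $J:A\to B$ is a Jordan \*-isomorphism. Then $J=\iota+O(c)$, so $J$ is multiplicative up to $O(c)$.

In each irreducible representation of $B$, the map $J$ is multiplicative or antimultiplicative. The second alternative would make all commutators of contractions in $K(\ell_2)$ of size $O(c)$, which is false for small $c$. So $J$ is an isomorphism within $O(c)$ of $\iota$, contradicting Johnson's result.
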